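\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,braket,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{Hypothesis}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{\operatorname{tv}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Preparation times under local measurement and feedback]{Sharp preparation times for resonating valence bond states and lattice condensates under local measurement and feedback via coalescing Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
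The time needed to prepare a gapless ground state by local projective measurements and unitary feedback is determined for a class of frustration-free many-body systems. For Rokhsar--Kivelson Hamiltonians, the protocol is shown to be dual to a coupling of the classical heat-bath dynamics. Its convergence time equals, up to universal constants, the sum of a classical mixing time and a classical coalescence time. For the quantum dimer model on the $2L\times2L$ square, the resonating valence bond state is reached from every initial state, at fixed infidelity $\eps$, in
\[
T(\eps)=L^{2+o(1)}
\]
rounds. For the half-filled Heisenberg ferromagnet on $(\Z/L\Z)^d$, the exact order is obtained,
\[
T(\eps)\asymp L^2\log L+\tau_L\log(1/\eps),
\]
where $\tau_L$ is $L^2$, $L^2\log L$ or $L^d$ for $d=1$, $d=2$ and $d\ge3$. This establishes the many-body preparation exponents predicted for these two models by Feldmeier, Liu, Lukin and Choi. The same method gives a local, number-conserving channel that forms an ideal Bose--Einstein condensate in polynomial time. It also removes the factor $\log(1/\pi_{\min})$ from the convergence bound of Temme and Wocjan for quantized grand couplings of reversible chains.
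\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

Dissipation can prepare a ground state that is not known in advance. If a Hamiltonian is a sum of local projectors with a common null vector, one may test the projectors in turn and repair each violation by a local operation. The ground state is never disturbed, and in favorable cases every other state flows to it \cite{Diehl,Kraus,VWC}. Schemes of this kind have been proposed for Bose--Einstein condensates \cite{Diehl} and for dimer liquids \cite{Weimer}.

The speed of this flow is much harder to control than its limit. In a gapless system the projectors do not commute, so each repair can create new violations nearby. Feldmeier, Liu, Lukin and Choi \cite{FLLC} recently predicted that the procedure is nevertheless efficient. From a solvable one-particle model and a quasiparticle picture, they derived a preparation time $\Delta^{-\max(1,\beta)}$ up to logarithms. Here $\Delta$ is the finite-size gap, and $\beta$ is the ratio of an effective dimension to the dynamical exponent. They tested the prediction numerically on the Heisenberg ferromagnet, the Fredkin chain and the resonating valence bond (RVB) state of the quantum dimer model, the last on lattices of up to $8\times8$ sites. They asked for rigorous conditions under which their scaling laws hold. The general upper bound proven in \cite{FLLC} is exponential in the system size.

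We characterize the preparation time for all Rokhsar--Kivelson Hamiltonians built from two-state moves, a class that contains these three models. We then evaluate it for the dimer model and the ferromagnet. In particular, for the RVB state on a square of side $2L$,
\begin{equation}
\lim_{L\to\infty}\frac{\log T(\eps)}{\log L}=2
\qquad\text{for every fixed }\eps\in(0,1/16].
\end{equation}
This is the exponent predicted in \cite{FLLC}. To our knowledge, no polynomial bound for this protocol was previously known in the dimer model.

\subsection{Measurement, feedback and the preparation time}
Let $\Omega$ be a finite set of at least two configurations, and let $\{\ket\sigma\}_{\sigma\in\Omega}$ be the standard basis of $\ell^2(\Omega)$. A \emph{move} $v$ is a collection of disjoint pairs $(\sigma^-,\sigma^+)$ of configurations. A finite family of moves defines the Rokhsar--Kivelson Hamiltonian \cite{RK}
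\begin{equation}
H=\sum_vP_v,\qquad
P_v=\frac12\sum_{(\sigma^-,\sigma^+)\in v}
\bigl(\ket{\sigma^+}-\ket{\sigma^-}\bigr)\bigl(\bra{\sigma^+}-\bra{\sigma^-}\bigr).
\end{equation}
For a strictly positive probability measure $\pi$ on $\Omega$, write
\[
\ket{\sqrt\pi}=\sum_\sigma\sqrt{\pi(\sigma)}\ket\sigma,
\qquad Q=1-\ket{\sqrt\pi}\bra{\sqrt\pi}.
\]
When $\pi$ is uniform, $\ket{\sqrt\pi}$ is annihilated by every $P_v$.

The protocol measures $P_v$. If the outcome is $1$, it applies a unitary $U_v$ with $U_v\ket{\sigma^\pm}=\pm\ket{\sigma^\pm}$ for the pairs of $v$. In the examples, $U_v$ is a single Pauli $Z$, up to an overall sign. The resulting channel is
\begin{equation}\label{eq:protocol}
\cE_v(\rho)=(1-P_v)\rho(1-P_v)+U_vP_v\,\rho\,P_vU_v^*.
\end{equation}
The moves are grouped into layers of commuting projectors. One \emph{round} $\cE$ applies every $\cE_v$ once, layer by layer, in a fixed order. The worst-case infidelity and the preparation time are
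\begin{equation}
\delta(t)=\sup_\rho\Tr\bigl(Q\,\cE^t(\rho)\bigr),\qquad
T(\eps)=\min\{t\in\mathbb N:\delta(t)\le\eps\},
\end{equation}
where $\rho$ ranges over all density matrices on $\ell^2(\Omega)$. For every such $\rho$,
\begin{equation}\label{eq:fvdg}
\tfrac12\bigl\|\cE^t(\rho)-\ket{\sqrt\pi}\bra{\sqrt\pi}\bigr\|_1\le\sqrt{\delta(t)}.
\end{equation}

\subsection{The coalescence mechanism and its relation to previous work}
Write vectors as $\psi=\sqrt\pi\,g$. A map $\varphi:\Omega\to\Omega$ acts on them by
\[
A_\varphi(\sqrt\pi\,g)=\sqrt\pi\,(g\circ\varphi).
\]
Let $f$ be a random map of $\Omega$ whose Markov kernel $M(\sigma,\sigma')=\Prob(f(\sigma)=\sigma')$ has stationary measure $\pi$. Then $\E\|A_f\psi\|^2=\|\psi\|^2$, so
\begin{equation}\label{eq:TW}
\cE_f(\rho)=\E\bigl[A_f\,\rho\,A_f^*\bigr]
\end{equation}
is a quantum channel. It fixes $\ket{\sqrt\pi}$, which corresponds to $g=1$. We show that \eqref{eq:protocol} has this form, with $f$ a heat-bath update. The quantum state therefore approaches the ground state as compositions of the classical updates become constant maps.

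Let $F_t$ be the composition of $t$ independent copies of $f$. Let $X_0,Y_0$ be independent samples from $\pi$, independent of these maps. Let $\widehat M(\sigma,\sigma')=\pi(\sigma')M(\sigma',\sigma)/\pi(\sigma)$ be the time reversal of $M$. We use
\begin{equation}
\begin{aligned}
\tv(t)&=\max_\sigma\|\widehat M^t(\sigma,\cdot)-\pi\|_{\rm TV},
& t_{\rm mix}&=\min\{t:\tv(t)\le\tfrac14\},\\
q(t)&=\Prob\bigl(F_t(X_0)\ne F_t(Y_0)\bigr),
& t_{\rm coal}&=\min\{t:q(t)\le\tfrac1{16}\},\\
\bar q(t)&=\max_{\sigma,\sigma'}\Prob\bigl(F_t(\sigma)\ne F_t(\sigma')\bigr),
& t_{\rm couple}&=\min\{t:\bar q(t)\le\tfrac14\}.
\end{aligned}
\end{equation}

The channels \eqref{eq:TW} are the quantized grand couplings of Temme and Wocjan \cite{TW}, and the variance formula in Lemma~\ref{lem:variance} is a form of their identity for graph Laplacians. They proved
\[
T(\eps)=O\bigl(t_{\rm couple}\log(1/(\eps\pi_{\min}))\bigr)
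\]
and raised the question of improving the efficiency. In a many-body system, $\log(1/\pi_{\min})$ is of the order of the volume. We remove this factor and prove a matching lower bound. Our argument conditions the classical chain on its final position, as in Fill's perfect sampling algorithm \cite{Fill}.

For the ferromagnet, Caspar, Hebenstreit, Mesterh\'azy and Wiese \cite{CHMW} found closed equations for the two-point functions of a related Lindbladian and studied the scaling of its gap. D\"orstel et al.\ identified an absorbing random walk of singlet pairs \cite{D1}. They later showed that the feedback dynamics closes on the singlet-pair projectors, and computed the Liouvillian gap of the chain exactly \cite{D2}. Together with a union bound, such two-particle information yields a time $O(\tau_L\log(L/\eps))$. Our upper bound for $d=1$ should therefore be regarded as essentially known. For $d\ge2$ the factor $\log L$ is absent, and proving this requires a many-particle argument. No comparable closure is known for dimers.

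On the classical side, we use monotone couplings \cite{PropWil}, the censoring principle of Peres and Winkler \cite{PW}, Liggett's correlation inequality \cite{Liggett}, and Wilson's lower bound method \cite{Wilson}. The needed forms are proven below. The scale $\tau_L$ is the one found by Cox \cite{Cox} for coalescing walks. Extinction times of two-type annihilation on other graphs are studied in \cite{HK}. The one substantial result that we quote is the theorem of Laslier and Toninelli \cite{LT} on domino tilings.

\subsection{The lattice models}\label{sec:models}
\emph{Dimers.} Here $\Omega$ is the set of perfect matchings of the grid $\{1,\dots,2L\}^2$, and $\pi$ is uniform. There is one move for each square face. It exchanges two horizontal dimers on that face with two vertical ones, and $U_v$ is the Pauli $Z$ on one edge of the face. The faces are divided into a bounded number of layers, each consisting of edge-disjoint faces. The target $\ket{\sqrt\pi}$ is the RVB state.

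\smallskip
\emph{Hard-core bosons.} Let $\Lambda=(\Z/L\Z)^d$ with $L\ge4$ even, and let $N=L^d$. Here $\Omega$ consists of the $\sigma\in\{0,1\}^\Lambda$ with $n$ particles, $0<n<N$, and $\pi$ is uniform. The move at an edge $\{x,y\}$ exchanges $\sigma_x$ and $\sigma_y$ when they differ, and the feedback is $Z_x$. Thus $P_v$ is the singlet projector and $H$ is the Heisenberg ferromagnet. The target is the Dicke state, a condensate of hard-core bosons. The $2d$ layers are the even and the odd edges in each direction, taken in any fixed order. We set
\begin{equation}
\tau_L=\begin{cases}L^2,&d=1,\\ \lceil L^2\log L\rceil,&d=2,\\ L^d,&d\ge3.\end{cases}
\end{equation}

\smallskip
\emph{Ideal bosons.} Now $\Omega$ is the set of occupation numbers of $n\ge1$ bosons on $\Lambda$, and $\pi$ is the law of the occupation numbers of $n$ independent uniform points. Then
\[
\ket{\sqrt\pi}=\frac1{\sqrt{n!}}\Bigl(N^{-1/2}\sum_xa_x^*\Bigr)^n\ket{\rm vac}
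\]
is the condensate targeted in \cite{Diehl}. Let $b_m$ be the binomial law with parameters $(m,\frac12)$, let $j_m:(0,1)\to\{0,\dots,m\}$ be its quantile function, and put $\ket{B_m}=\sum_i\sqrt{b_m(i)}\ket{i,m-i}$. On the two modes of an edge, define
\begin{equation}\label{eq:boson}
\rho\longmapsto\int_0^1A_u\rho A_u^*\,du,\qquad
A_u=\sum_{m\ge0}\frac{\ket{B_m}\bra{j_m(u),m-j_m(u)}}{\sqrt{b_m(j_m(u))}}.
\end{equation}
This channel conserves the particle number and does not depend on $n$ or $L$. A round applies it to all edges, in the same $2d$ layers as above.

\subsection{Main results}
In statements about the torus, $c,C,L_0$ are positive constants depending only on $d$.

\begin{theorem}[Preparation of the RVB state]\label{thm:rvb}
For the quantum dimer model on the $2L\times2L$ square and all $0<\eps\le1/16$,
\begin{equation}
\frac{cL^2}{(\log L)^2}\le T(\eps)\le L^{2+o(1)}\log(1/\eps)
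\qquad\text{as }L\to\infty.
\end{equation}
The constant $c>0$ and the term $o(1)$ do not depend on $\eps$.
\end{theorem}

\begin{proof}
We verify Hypothesis~\ref{hyp:main}. There are $(2L-1)^2$ moves, and each projector commutes with all but at most four others.

Represent matchings by their height functions on the faces, ordered pointwise \cite{LT}. These form a finite lattice. Given the other heights, the height at a face has at most two admissible values, and it has two exactly when the face can be flipped. The largest and the smallest admissible value are increasing functions of the neighboring heights. Which of the two dimer orientations is the higher one depends only on the face. Interchanging the labels $\pm$ of a move does not change \eqref{eq:protocol}, so we may take $\sigma^+>\sigma^-$. Thus $(\mathrm H_2)$ holds. Each height ranges over $O(L)$ values, so we may take $D=O(L^3)$.

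Laslier and Toninelli \cite[Theorem~1.1]{LT} proved that the continuous-time flip dynamics on the $2L\times2L$ square has total variation mixing time between $cL^2$ and $L^{2+o(1)}$. Their normalization of the rates and of the mixing threshold differs from that of $t_G$ in Section~\ref{sec:monotone} by constant factors only. Theorem~\ref{thm:monotone} gives both bounds.
\end{proof}

\begin{theorem}[Preparation of the hard-core condensate]\label{thm:dicke}
For the ferromagnet on $\Lambda$ with $n=N/2$, $L\ge L_0$ and $0<\eps\le1/16$,
\begin{equation}
c\bigl(L^2\log L+\tau_L\log(1/\eps)\bigr)\le T(\eps)\le
C\bigl(L^2\log L+\tau_L\log(1/\eps)\bigr).
\end{equation}
The upper bound holds for every particle number $n$.
\end{theorem}

\begin{proof}
\textbf{Step 1: Upper bound.}
By Proposition~\ref{prop:extinction} and Markov's inequality, any two configurations coalesce within $t=C(L^2\log L+\tau_L)$ rounds with probability at least $15/16$, for every order of the layers. Corollary~\ref{cor:layers} gives $\delta(2t)\le1/4$. By \eqref{eq:submult}, $T(\eps)\le Ct\log(1/\eps)$. This is the claim for $d\ge2$, since then $\tau_L\ge L^2\log L$. For $d=1$, the tail bound in Proposition~\ref{prop:extinction} and Corollary~\ref{cor:layers} give $\delta(2t)\le CL^2e^{-ct/L^2}$ for all $t$, which suffices.

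\smallskip\noindent
\textbf{Step 2: Lower bound for $d\ge2$.}
Choose $\sigma$ from $\pi$ and an independent uniform pair of distinct sites $x,y$. Let $\sigma'$ be obtained from $\sigma$ by exchanging these sites. For each pair, $\sigma_x\ne\sigma_y$ with probability at least $1/2$. In that case, by Lemma~\ref{lem:discrepancy}, the two configurations coalesce exactly when the labels started at $x$ and $y$ meet. With $h$ as in Lemma~\ref{lem:survival}, Proposition~\ref{prop:main} gives
\[
\delta(t)\ge q(t)\ge\tfrac14h(t)\ge\tfrac18e^{-Ct/\tau_L}.
\]
Hence $T(\eps)\ge c\tau_L\log(1/\eps)$ for $\eps\le1/16$.

\smallskip\noindent
\textbf{Step 3: Lower bound for $d=1$.}
Combining $\delta\ge\tv^2$ with Lemma~\ref{lem:slow} gives both $T(\eps)\ge cL^2\log L$ and $T(\eps)\ge cL^2\log(1/\eps)-CL^2$. A suitable convex combination of the two proves the claim for $L\ge L_0$.
\end{proof}

\begin{theorem}[Formation of the ideal condensate]\label{thm:ideal}
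For the channel \eqref{eq:boson} with $n\ge1$, $L\ge L_0$ and $0<\eps\le1/16$,
\begin{equation}
c\,\tau_L\le T(\eps)\le C\tau_L\log(n/\eps).
\end{equation}
\end{theorem}

\begin{proof}
Any two configurations are joined by at most $n$ relocations of a single particle. Lemma~\ref{lem:boson}, a union bound along this path, and \eqref{eq:tail} show that they fail to coalesce in $t$ rounds with probability at most $Cne^{-ct/\tau_L}$. Corollary~\ref{cor:layers} gives the upper bound.

For the lower bound, generate $\sigma$ from $n$ independent uniform points, and obtain $\sigma'$ by resampling the first point. The old and new points differ with probability at least $1/2$, and they then form a uniform pair of distinct sites. Lemma~\ref{lem:boson} and Proposition~\ref{prop:main} give $\delta(t)\ge h(t)/4$. By Lemma~\ref{lem:survival}, this exceeds $1/16$ for $t\le c\tau_L$.
\end{proof}

These three results rest on the following statement, which requires neither locality nor monotonicity.

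\begin{theorem}[Preparation, mixing and coalescence]\label{thm:general}
Let $\cE=\cE_f$ for a random map $f$ with stationary measure $\pi>0$. In particular, $\cE$ may be a round of the protocol \eqref{eq:protocol} for any family of moves. Then
\begin{equation}
\max\{t_{\rm mix},t_{\rm coal}\}\le T(1/16)\le9\,t_{\rm mix}+3\,t_{\rm coal}.
\end{equation}
If $M$ is reversible, then also
\begin{equation}
\tfrac14\,t_{\rm couple}\le T(1/16)\le6\,t_{\rm couple}.
\end{equation}
In all cases, $T(\eps)\le T(1/16)\lceil\log_{16}(1/\eps)\rceil$ for $0<\eps<1$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:kraus} shows that the protocol has the form $\cE_f$. The first lower bound is \eqref{eq:lower}, and the last assertion is \eqref{eq:submult}. The standard estimate $\tv(kt_{\rm mix})\le2^{-k}$ \cite[Section~4.5]{LP} and \eqref{eq:upper} give $\delta(3t_{\rm mix}+t_{\rm coal})\le3/8$. Since $(3/8)^3<1/16$, the first upper bound follows from \eqref{eq:submult}.

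Now let $M=\widehat M$. Then $\tv\le\bar q$ and $q\le\bar q$, so $\delta(2t)\le4\bar q(t)$. The Markov property gives $\bar q(3t_{\rm couple})\le1/64$, and hence $\delta(6t_{\rm couple})\le1/16$.

Conversely, fix $\sigma,\sigma'$ and let $Z$ be an independent sample from $\pi$. The law of $(F_t(\sigma),Z)$ is within $\tv(t)$ of $\pi\otimes\pi$. The next $t$ maps therefore fail to merge this pair with probability at most $\tv(t)+q(t)$. The same holds for $\sigma'$, and so
\[
\bar q(2t)\le2\bigl(\tv(t)+q(t)\bigr)\le4\sqrt{\delta(t)}.
\]
At $t=2T(1/16)$ the right side is at most $1/4$.
\end{proof}

\begin{remark}[Scope]
The lower bounds concern the worst initial state. The factor $L^{o(1)}$ in Theorem~\ref{thm:rvb} comes from the classical theorem \cite{LT}. For the Fredkin chain, Theorem~\ref{thm:general} reduces the prediction of \cite{FLLC} to a classical problem, which we do not solve. We also make no claim about the finer scaling forms for the energy proposed there.
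\end{remark}

\subsection{Strategy of the proof}
\begin{enumerate}
\item \textbf{Change of Kraus operators.} The sum and difference of the two Kraus operators in \eqref{eq:protocol} are composition operators. This turns the infidelity into a classical variance.

\item \textbf{Removal of the volume factor.} The variance is supported on pairs that have not coalesced. An arbitrary initial state can give this event an exponentially large weight, but the weight depends only on the endpoint. One further mixing time removes its effect.

\item \textbf{Monotone models.} Coalescence is controlled by the expected distance between the extreme configurations. Censoring compares this distance for layered and continuous-time updates.

\item \textbf{Annihilation on the torus.} For the ferromagnet, the differences between two copies are charges that annihilate on contact. A second moment estimate shows that a fixed fraction of $k$ pairs disappears in time $O(L^2+\tau_L/k)$. The sum over dyadic $k$ gives the exact order.
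\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{sec:maps} treats channels generated by random maps. Section~\ref{sec:monotone} compares the protocol with Glauber dynamics in monotone models. Section~\ref{sec:torus} proves the coalescence estimates on the torus. The underlying random walk bounds are derived in Appendix~\ref{app:walk}.

\section{Channels generated by random maps}\label{sec:maps}

\subsection{The protocol as a heat-bath coupling}
Since $A_\varphi A_\chi=A_{\chi\circ\varphi}$, independent random maps satisfy
\begin{equation}\label{eq:compose}
\cE_f\circ\cE_{f'}=\cE_{f'\circ f}.
\end{equation}
For a move $v$, let $f_v^\pm$ send both members of each pair $(\sigma^-,\sigma^+)$ to $\sigma^\pm$ and fix all other configurations. Let $f_v$ equal $f_v^+$ or $f_v^-$ with probability $1/2$ each. Its kernel is the symmetric matrix $\Pi_v=1-P_v$.

\begin{lemma}[Change of Kraus operators]\label{lem:kraus}
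For uniform $\pi$, one has $\cE_v=\cE_{f_v}$. A round that applies $\cE_{v_1},\dots,\cE_{v_\nu}$ in this order equals $\cE_f$, with $f=f_{v_1}\circ\dots\circ f_{v_\nu}$ and independent factors.
\end{lemma}

\begin{proof}
Put $K_0=1-P_v$ and $K_1=U_vP_v$. At both members of a pair,
\[
K_0\psi=\tfrac12\bigl(\psi(\sigma^+)+\psi(\sigma^-)\bigr),\qquad
K_1\psi=\tfrac12\bigl(\psi(\sigma^+)-\psi(\sigma^-)\bigr).
\]
At unpaired configurations, $K_0\psi=\psi$ and $K_1\psi=0$. Thus $K_0\pm K_1=A_{f_v^\pm}$, and
\[
K_0\rho K_0^*+K_1\rho K_1^*=\frac12\sum_\pm A_{f_v^\pm}\,\rho\,A_{f_v^\pm}^*.
\]
The second statement follows from \eqref{eq:compose}.
\end{proof}

\subsection{Two-sided bounds on the infidelity}
Let $f$ be any random map with stationary measure $\pi$, and let $\cE=\cE_f$. Set $X_t=F_t(X_0)$ and $Y_t=F_t(Y_0)$, where each new map is applied last. Then $(X_t,Y_t)$ is a Markov chain with marginals $\pi$, and its two components stay together once they agree.

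\begin{lemma}[Variance formula]\label{lem:variance}
For a unit vector $\psi=\sqrt\pi\,g$,
\begin{equation}\label{eq:variance}
\Tr\bigl(Q\,\cE^t(\ket\psi\bra\psi)\bigr)=\tfrac12\,\E|g(X_t)-g(Y_t)|^2.
\end{equation}
Moreover, the diagonal of $\cE^t(\ket\sigma\bra\sigma)$ is $\widehat M^t(\sigma,\cdot)$.
\end{lemma}

\begin{proof}
By \eqref{eq:compose}, $\cE^t=\cE_{F_t}$. For fixed $F_t$, the quantity $\|QA_{F_t}\psi\|^2$ is the variance of $g\circ F_t$ under $\pi$. Averaging over $F_t$ gives \eqref{eq:variance}. The second claim follows by averaging
\[
|\bra{\sigma'}A_{F_t}\ket\sigma|^2=\frac{\pi(\sigma')}{\pi(\sigma)}\,\mathbf 1\{F_t(\sigma')=\sigma\}.\qedhere
\]
\end{proof}

\begin{proposition}[Infidelity bounds]\label{prop:main}
For all integers $s,t\ge0$,
\begin{align}
\delta(s+t)&\le\delta(s)\,\delta(t),\label{eq:submult}\\
\delta(t)&\ge\max\{q(t),\tv(t)^2\},\label{eq:lower}\\
\delta(s+t)&\le2\bigl(\tv(s)+q(t)\bigr).\label{eq:upper}
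\end{align}
If a random pair $(\sigma,\sigma')$ has both marginals equal to $\pi$ and is independent of $F_t$, then
\begin{equation}\label{eq:triangle}
\Prob\bigl(F_t(\sigma)\ne F_t(\sigma')\bigr)\le2q(t).
\end{equation}
\end{proposition}

\begin{proof}
The operator $(\cE^*)^t(Q)$ is nonnegative, has norm $\delta(t)$, and annihilates $\ket{\sqrt\pi}$. It is therefore at most $\delta(t)Q$. Applying the positive map $(\cE^*)^s$ proves \eqref{eq:submult}.

The basis vector $\ket\sigma$ corresponds to $g=\mathbf 1_\sigma/\sqrt{\pi(\sigma)}$. Averaging \eqref{eq:variance} over these vectors with weights $\pi(\sigma)$ gives
\[
\tfrac12\,\E\sum_\sigma|\mathbf 1_\sigma(X_t)-\mathbf 1_\sigma(Y_t)|^2=q(t).
\]
Hence $\delta(t)\ge q(t)$. Taking diagonals in \eqref{eq:fvdg} gives $\tv(t)\le\sqrt{\delta(t)}$.

For \eqref{eq:upper}, it suffices to consider pure states, so let $\pi(|g|^2)=1$. Define
\[
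u(\sigma)=\Prob(X_t\ne Y_t\mid X_t=\sigma).
\]
Then $0\le u\le1$ and $\pi(u)=q(t)$, so $\widehat M^su\le q(t)+\tv(s)$ everywhere. By the symmetry between $X$ and $Y$ and the Markov property,
\begin{align*}
\tfrac12\,\E|g(X_{t+s})-g(Y_{t+s})|^2
&\le2\,\E\bigl[|g(X_{t+s})|^2\,\mathbf 1\{X_t\ne Y_t\}\bigr]\\
&=2\,\pi\bigl(u\,M^s|g|^2\bigr)
=2\,\pi\bigl(|g|^2\,\widehat M^su\bigr)\\
&\le2\bigl(q(t)+\tv(s)\bigr).
\end{align*}

Finally, let $Z$ be an independent sample from $\pi$. If $F_t(\sigma)\ne F_t(\sigma')$, then one of the two differs from $F_t(Z)$. Each of these events has probability $q(t)$, which proves \eqref{eq:triangle}.
\end{proof}

\begin{corollary}[Layered updates]\label{cor:layers}
Let $f=f_1\circ\dots\circ f_\nu$, where the factors are independent and their kernels are reversible with respect to $\pi$. Suppose that $\bar q(t)\le\gamma$ both for $f$ and for $f_\nu\circ\dots\circ f_1$. Then $\delta(2t)\le4\gamma$.
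\end{corollary}

\begin{proof}
Reversibility shows that $\widehat M$ is the kernel of $f_\nu\circ\dots\circ f_1$. The coupling inequality gives $\tv(t)\le\gamma$. Also $q(t)\le\gamma$, so \eqref{eq:upper} applies.
\end{proof}

\section{Monotone models}\label{sec:monotone}

\subsection{Hypothesis}
In this section $\pi$ is uniform. The matrix $-H=\sum_v(\Pi_v-1)$ generates the Glauber dynamics, in which each $f_v$ is applied at the rings of an independent Poisson clock of rate one. Let $t_G$ be its total variation mixing time with threshold $1/4$.

\begin{hypothesis}\label{hyp:main}
The moves satisfy the following conditions.
\begin{enumerate}[label=$(\mathrm H_{\arabic*})$]
\item \textbf{Locality:} There are $\nu\ge2$ moves, divided into $K$ layers. The projectors in a layer commute, and each projector commutes with all but at most $\kappa$ others.
\item \textbf{Monotonicity:} The set $\Omega$ is partially ordered, with a least element $\bot$ and a greatest element $\top$. Every pair satisfies $\sigma^-<\sigma^+$, and the maps $f_v^\pm$ preserve the order. Every strictly increasing chain has at most $D$ steps, where $D\ge2$.
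\end{enumerate}
\end{hypothesis}

\subsection{Comparison with Glauber dynamics}
Let $\Phi(\sigma)\in\{0,\dots,D\}$ be the number of steps in a longest chain from $\bot$ to $\sigma$. This function is strictly increasing. For a word $W=v_1\dots v_m$ in the moves, let $F_W=f_{v_m}\circ\dots\circ f_{v_1}$ with independent factors, and set
\begin{equation}
\Gamma(W)=\E\bigl[\Phi(F_W(\top))-\Phi(F_W(\bot))\bigr]
=\bigl\langle\mathbf 1_\top-\mathbf 1_\bot,\ \Pi_{v_1}\cdots\Pi_{v_m}\Phi\bigr\rangle.
\end{equation}
The inner product is that of $\ell^2(\Omega)$. Exchanging adjacent letters with commuting projectors does not change $\Gamma$.

\begin{lemma}[Censoring]\label{lem:censor}
The probability that $F_W$ is not constant is at most $\Gamma(W)$. Inserting letters into $W$ does not increase $\Gamma(W)$.
\end{lemma}

\begin{proof}
Every value of $F_W$ lies between $F_W(\bot)$ and $F_W(\top)$. If these two differ, their values of $\Phi$ differ by at least one. This proves the first claim.

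Each $\Pi_v$ is symmetric and preserves increasing functions. For increasing $g_1,g_2$,
\[
\langle g_1,(1-\Pi_v)g_2\rangle
=\frac12\sum_{(\sigma^-,\sigma^+)\in v}
\bigl(g_1(\sigma^+)-g_1(\sigma^-)\bigr)\bigl(g_2(\sigma^+)-g_2(\sigma^-)\bigr)\ge0.
\]
To insert $v$ after the $j$-th letter, apply this with
\[
g_1=\Pi_{v_j}\cdots\Pi_{v_1}(\mathbf 1_\top-\mathbf 1_\bot),\qquad
g_2=\Pi_{v_{j+1}}\cdots\Pi_{v_m}\Phi.\qedhere
\]
\end{proof}

\begin{theorem}[Preparation in monotone models]\label{thm:monotone}
Assume Hypothesis~\ref{hyp:main}. For $0<\eps\le1/16$,
\begin{equation}
\frac{t_G}{C\log D\,\log\nu}\le T(\eps)\le C\,(t_G\log D+\log\nu)\log(1/\eps),
\end{equation}
where $C$ depends only on $K$ and $\kappa$.
\end{theorem}

\begin{proof}
Let $W_u$ be the random word formed by the Poisson rings in $[0,u]$.

\smallskip\noindent
\textbf{Step 1: Upper bound.}
For $u=t_G\lceil\log_2(64D)\rceil$, the Glauber dynamics is within $1/(64D)$ of $\pi$ from every initial configuration. Hence
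\begin{equation}\label{eq:gammaG}
\E\,\Gamma(W_u)=\langle\mathbf 1_\top-\mathbf 1_\bot,e^{-uH}\Phi\rangle\le\frac1{32}.
\end{equation}
Call a time-ordered sequence of rings \emph{linked} if consecutive moves in it are equal or have noncommuting projectors. Let $m=\lceil e^2(\kappa+1)u+\log(2\nu)\rceil$. The expected number of linked sequences of length $m$ is at most
\[
\nu\,\frac{((\kappa+1)u)^m}{m!}\le\nu e^{-m}\le\frac12.
\]
Thus, with probability at least $1/2$, there is no such sequence.

On this event, define the depth of a ring as the length of the longest linked sequence ending there. All depths are less than $m$. Of two rings with equal or noncommuting moves, the later has greater depth. Sorting $W_u$ by depth therefore exchanges only commuting letters. Rings of equal depth carry distinct, commuting moves, so they may be put in any order.

Let $w$ be any word containing each move once. We have shown that, on this event, $W_u$ can be rearranged into a subword of $w^m$ without changing $\Gamma$. Lemma~\ref{lem:censor} gives $\Gamma(w^m)\le\Gamma(W_u)$ there. Since $\Gamma\ge0$, \eqref{eq:gammaG} implies $\Gamma(w^m)\le1/16$.

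This holds for the word of one round and for its reversal. Corollary~\ref{cor:layers} gives $\delta(2m)\le1/4$, and \eqref{eq:submult} proves the upper bound.

\smallskip\noindent
\textbf{Step 2: Lower bound.}
Let $w$ be the word of one round, so that its kernel is $\widehat M$. Put $t=T(1/16)\lceil\log_4(16D)\rceil$. By \eqref{eq:submult} and \eqref{eq:lower},
\[
\Gamma(w^t)\le2D\tv(t)\le2D\sqrt{\delta(t)}\le\frac18.
\]
The mean time until all clocks of a given layer have rung is at most $1+\log\nu$. Wait for the $Kt$ layers of $w^t$ in succession, and set $u=8Kt(1+\log\nu)$. By Markov's inequality, with probability at least $7/8$, the word $W_u$ contains a subword that equals $w^t$ up to permutations within layers. By Lemma~\ref{lem:censor}, $F_{W_u}$ is then constant with conditional probability at least $7/8$. The Glauber dynamics is thus within $1/4$ of $\pi$ at time $u$, which gives $t_G\le u$.
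\end{proof}

\begin{remark}[Continuous time]
The local, time-independent Lindbladian $\sum_v(\cE_v-\mathrm{id})$ has time-one map $\cE_f$, where $f=F_{W_1}$ has the symmetric kernel $e^{-H}$. Equation~\eqref{eq:gammaG}, Lemma~\ref{lem:censor} and Theorem~\ref{thm:general} give $t_G\le T(1/16)\le C(1+t_G\log D)$ for it. This Lindbladian has the jump operators $U_vP_v$ and $P_v$. Our argument does not cover the generator with only the jump operators $U_vP_v$.
\end{remark}

\section{Coalescence on the torus}\label{sec:torus}

\subsection{The stirring process}
Place a distinct label on each site of $\Lambda$. At each layer, exchange the labels on every edge of that layer independently with probability $1/2$. A single label then performs a random walk, which at each layer moves to a uniformly chosen endpoint of its edge. Denote its transition probability over $t$ rounds by $p_t$.

Two labels \emph{meet} at a layer if they occupy the two endpoints of one of its edges. Up to their first meeting, they move as independent walkers. Let $m_w(x,y)$ be the probability that the labels started at $x\ne y$ meet within $w$ rounds, and put
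\[
G(w)=\sum_{t=0}^w(1+t)^{-d/2}.
\]
All estimates below hold for every order of the $2d$ layers. In particular, they hold when counting starts in the middle of a round.

\begin{lemma}[Meeting probabilities]\label{lem:meet}
There is an integer $s_L$ with $L^2\le s_L\le CL^2$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $1/(2N)\le p_t(x,y)\le2/N$ for $t\ge s_L$;
\item $\sum_{y\ne x}m_w(x,y)\le Cw/G(w)$ for $w\ge1$;
\item $m_w(x,y)\ge cw/\tau_L$ for $x\ne y$ and $2s_L\le w\le2s_L+\tau_L$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{app:walk}. Directly from the definitions,
\begin{equation}\label{eq:G}
G(w)\asymp\tau_L/N\qquad\text{for }L^2\le w\le2s_L+\tau_L.
\end{equation}
Iterating (iii) with $w=2s_L+\tau_L$ gives
\begin{equation}\label{eq:tail}
1-m_t(x,y)\le Ce^{-ct/\tau_L}.
\end{equation}

\begin{lemma}[Negative correlation]\label{lem:negative}
Fix a set of labels with deterministic initial positions, and let $\eta_t$ be the indicator of their positions after $t$ rounds. For every $S\subset\Lambda$,
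\begin{equation}\label{eq:negative}
\E\prod_{x\in S}\eta_t(x)\le\prod_{x\in S}\E\eta_t(x).
\end{equation}
In particular, for $j\in\{2,3\}$, the probability that $j$ given labels occupy $j$ given sites after $s_L$ rounds is at most $CN^{-j}$.
\end{lemma}

\begin{proof}
Equality holds initially. Consider the update of one edge $\{x,y\}$. If $S$ contains neither endpoint, nothing changes. If it contains exactly one, both sides are replaced by their averages over $S$ and its image under the exchange. If it contains both, the left side is unchanged. The right side does not decrease, because the two means are replaced by their arithmetic mean. This proves \eqref{eq:negative} by induction. The last claim follows because $\E\eta_{s_L}(x)\le2j/N$, by Lemma~\ref{lem:meet}(i).
\end{proof}

\begin{lemma}[Survival of one pair]\label{lem:survival}
Let $h(t)$ be the average of $1-m_t(x,y)$ over pairs $x\ne y$, and let $L\ge L_0$. If $d\ge2$, then $h(t)\ge\frac12e^{-Ct/\tau_L}$ for all $t$. If $d=1$, then $h(t)\ge\frac12$ for $t\le cL^2$.
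\end{lemma}

\begin{proof}
For $d=1$, Lemma~\ref{lem:meet}(ii) gives $1-h(t)\le C\sqrt t/L$.

Let $d\ge2$, and put $s=s_L$ and $h_j=h(js)$. By Lemma~\ref{lem:meet}(ii) and \eqref{eq:G}, the average of $m_s$ is at most $Cs/\tau_L$. Condition on the process up to round $js$. By Lemma~\ref{lem:negative}, the law of the pair at round $(j+1)s$ is bounded by a constant times the uniform law. Consequently, with $\alpha=Cs/\tau_L$,
\[
h_1\ge1-\alpha,\qquad h_{j+2}\ge h_{j+1}-\alpha h_j.
\]
For $L\ge L_0$ we have $\alpha\le1/4$. If $h_{j+1}\ge(1-2\alpha)h_j$, then $h_j\le2h_{j+1}$, and so $h_{j+2}\ge(1-2\alpha)h_{j+1}$. By induction,
\[
h(t)\ge(1-2\alpha)^{\lceil t/s\rceil}\ge\tfrac12e^{-4\alpha t/s}.\qedhere
\]
\end{proof}

\subsection{Annihilation of discrepancies}
For the ferromagnet, the map $f_v$ acts only if the edge $v$ holds exactly one particle. It places that particle at an endpoint chosen by a fair coin. Apply the same maps to two configurations $\sigma,\sigma'$ with $n$ particles each. Their difference $\zeta=\sigma-\sigma'$ has equally many charges $+1$ and $-1$.

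\begin{lemma}[Dynamics of the difference]\label{lem:discrepancy}
The process $\zeta$ has the following law. The initial charges are carried by the labels of the stirring process. When two labels with opposite charges meet, both charges are set to zero.
\end{lemma}

\begin{proof}
Consider the values of $\zeta$ on an updated edge.
\begin{itemize}
\item If they are $(0,0)$, the copies agree on the edge before and after the update.
\item If they are equal and nonzero, one copy is full and the other is empty, so nothing moves.
\item If they are opposite and nonzero, each copy has one particle, and the common coin makes them agree.
\item If exactly one is nonzero, one copy has a single particle and the other is constant on the edge. The charge keeps its sign and moves to a uniformly chosen endpoint.
\end{itemize}
Different edges use independent coins.
\end{proof}

\begin{proposition}[Extinction time]\label{prop:extinction}
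For any $\sigma,\sigma'$ with the same particle number, the number $\mathcal T$ of rounds until coalescence satisfies
\begin{equation}
\E\,\mathcal T\le C(L^2\log L+\tau_L),\qquad
\Prob(\mathcal T>t)\le CN^2e^{-ct/\tau_L}.
\end{equation}
\end{proposition}

\begin{proof}
If $\mathcal T>t$, then some two labels of opposite initial charge have not met by round $t$. The tail bound follows from \eqref{eq:tail}.

For the mean, suppose that there are currently $k$ charges of each sign, with $2^{i-1}<k\le2^i$ for an integer $i\ge0$. Set
\[
w=2s_L+\lfloor2^{-i}\tau_L\rfloor,\qquad p=w/\tau_L.
\]
Then $kp\ge1/2$ and $Np\ge1$. Run a block of $s_L+w$ rounds, and call its last $w$ rounds the \emph{window}. Form a bipartite graph $\mathcal G$ on the $2k$ labels that are charged at the start of the block. Join a positive and a negative label if they meet during the window, whether or not they still carry their charges. Write $|\mathcal G|$ for the number of edges.

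\smallskip\noindent
\textbf{Step 1: The number of edges.}
Lemma~\ref{lem:meet}(iii) holds for all positions at the start of the window. Therefore
\begin{equation}\label{eq:edges}
\E|\mathcal G|\ge ck^2p.
\end{equation}

\smallskip\noindent
\textbf{Step 2: The degrees.}
Consider the label that occupies $x$ at the start of the window. Let $R_x$ be the number of distinct labels, charged or not, that it meets during the window. Let $r$ be the maximum of $\E R_x$ over sites and over orders of the layers. By Lemma~\ref{lem:meet}(ii) and \eqref{eq:G}, $r\le CNp$.

Write $R_x=\sum_jI_j$, where $I_j$ indicates that the label met at the $j$-th layer of the window has not been met earlier in the window. The sum $\sum_{j'>j}I_{j'}$ is at most the number of distinct labels met in the $w$ rounds after layer $j$. Its conditional expectation, given the process through layer $j$, is at most $r$. Hence
\[
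\E R_x^2\le r+2r^2\le C(Np)^2.
\]
The exchanges in the window are independent of the positions at its start. For a charged label $a$ and distinct labels $b,b'$ of the opposite charge, Lemma~\ref{lem:negative} thus gives
\[
\Prob(a\sim b)\le\frac C{N^2}\sum_x\E R_x\le Cp,\qquad
\Prob(a\sim b,\ a\sim b')\le\frac C{N^3}\sum_x\E R_x^2\le Cp^2.
\]
Since $kp\ge1/2$, it follows that
\begin{equation}\label{eq:degrees}
\E\sum_a\deg(a)^2\le C(k^2p+k^3p^2)\le Ck^3p^2.
\end{equation}

\smallskip\noindent
\textbf{Step 3: A fixed fraction annihilates.}
Let $\mathcal D$ be the set of labels that lose their charge during the block. Every edge of $\mathcal G$ has an endpoint in $\mathcal D$, since opposite charges cannot both survive a meeting. Thus
\[
|\mathcal G|\le\sum_{a\in\mathcal D}\deg(a)\le|\mathcal D|^{1/2}\Bigl(\sum_a\deg(a)^2\Bigr)^{1/2}.
\]
Take expectations and apply Cauchy--Schwarz once more. By \eqref{eq:edges} and \eqref{eq:degrees},
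\[
\E|\mathcal D|\ge\frac{(ck^2p)^2}{Ck^3p^2}\ge ck.
\]

\smallskip\noindent
\textbf{Step 4: Summation over scales.}
Repeat the construction, choosing $i$ anew at the start of each block. Each block with index $i$ reduces $k$ by at least $c2^i$ in conditional expectation. The total reduction over all blocks with this index is at most $2^i$. The expected number of such blocks is therefore at most $C$. Consequently,
\[
\E\,\mathcal T\le C\sum_{i=0}^{\lceil\log_2N\rceil}\bigl(L^2+2^{-i}\tau_L\bigr)
\le C(L^2\log L+\tau_L).\qedhere
\]
\end{proof}

\subsection{The slowest density mode}

\begin{lemma}[Mixing on the ring]\label{lem:slow}
Let $d=1$, $n=L/2$ and $L\ge L_0$. Then $\tv(t)\ge ce^{-Ct/L^2}$ for all $t$, and $\tv(t)\ge1/2$ for $t\le cL^2\log L$.
\end{lemma}

\begin{proof}
Both claims are clear for $t=0$. Start with the particles on $I=\{1,\dots,L/2\}$. Under $\widehat M$, the configuration $\eta_t$ follows the stirring process. Put $\theta=2\pi/L$ and $\Psi(\eta)=\sum_xe^{i\theta x}\eta(x)$. By \eqref{eq:fourier},
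\[
\E\Psi(\eta_t)=\cos(\theta/2)\cos^{2t-1}(\theta)\sum_{x\in I}e^{i\theta\mu(x)},
\qquad|\mu(x)-x|=\tfrac12.
\]
The last sum has modulus at least $L/\pi-\pi/2$. Hence $|\E\Psi(\eta_t)|\ge cLe^{-Ct/L^2}$. At equilibrium the mean of $\Psi$ is zero, and $|\Psi|\le L$ always. This proves the first claim.

Occupation numbers at distinct sites have nonpositive covariance, by \eqref{eq:negative}. The same is true at equilibrium. Split the real and imaginary parts of $e^{i\theta x}$ into positive and negative parts. Each of the four resulting sums has variance at most $L/4$, so $\Psi$ has variance at most $CL$ under both laws. For $t\le cL^2\log L$ with $c$ small, the means differ by at least $cL^{3/4}$. Chebyshev's inequality proves the second claim.
\end{proof}

\subsection{Ideal bosons}
For an edge $e=\{x,y\}$, let $U$ be uniform on $(0,1)$. Define $f_e$ by replacing $(\sigma_x,\sigma_y)$ with $(j_m(U),m-j_m(U))$, where $m=\sigma_x+\sigma_y$. Under $\pi$, the conditional law of $\sigma_x$ given the occupations outside $e$ is $b_m$. The kernel of $f_e$ is therefore reversible. From
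\[
A_\varphi=\sum_\sigma\sqrt{\pi(\sigma)/\pi(\varphi(\sigma))}\,\ket\sigma\bra{\varphi(\sigma)},
\]
we see that $\cE_{f_e}$ is the channel \eqref{eq:boson}.

\begin{lemma}[Motion of one extra particle]\label{lem:boson}
Let $\xi$ be a configuration of $n-1$ bosons, and let $a\ne b$ be sites. Under common updates, $\xi+\mathbf 1_a$ and $\xi+\mathbf 1_b$ coalesce within $t$ rounds with probability $m_t(a,b)$.
\end{lemma}

\begin{proof}
The law $b_{m+1}$ stochastically dominates $b_m$, and is dominated by $b_m$ shifted by one. Hence $j_{m+1}(U)-j_m(U)\in\{0,1\}$. This difference has mean $1/2$.

Evolve $\xi$ with the same variables $U$. Each of the two larger configurations remains equal to $\xi$ plus one extra particle. Conditionally on the past, an extra particle moves to a uniformly chosen endpoint of its edge. On different edges, the two choices are independent. On the same edge, the two configurations have equal totals, and the update makes them identical. The extra particles thus move as independent walkers and merge at their first meeting.
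\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:meet}}\label{app:walk}

\begin{proof}
\textbf{Step 1: One walker.}
Each coordinate is changed only by the two layers in its direction, and these alternate. The coordinates are therefore independent. After $t\ge1$ rounds, a coordinate equals
\[
X=\mu+S_{2t-1}+\xi\pmod L.
\]
Here $\mu$ is the midpoint of the first edge used in that direction, $S$ is a simple random walk, and $\xi=\pm1/2$ is an independent fair variable. For $\theta\in(2\pi/L)\Z$,
\begin{equation}\label{eq:fourier}
\E e^{i\theta X}=e^{i\theta\mu}\cos(\theta/2)\cos^{2t-1}(\theta).
\end{equation}
Apply Fourier inversion with $\theta\in(-\pi,\pi]$. The term $\theta=\pi$ vanishes. Also $|\cos\theta|\le e^{-\vartheta^2/2}$, where $\vartheta$ is the distance from $\theta$ to $\pi\Z$. Since $L$ is even, we obtain
\[
|L\,\Prob(X=y)-1|\le4\sum_{k\ge1}e^{-2\pi^2k^2t/L^2}.
\]
Taking products over the coordinates proves (i), with $s_L$ a large integer multiple of $L^2$. It also gives
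\begin{equation}\label{eq:heatup}
p_t(x,y)\le C\bigl((1+t)^{-d/2}+N^{-1}\bigr).
\end{equation}
The displacement in each coordinate has second moment at most $2t$. With probability at least $1/2$, the walker thus lies in a fixed set of at most $C(1+t)^{d/2}$ sites. By Cauchy--Schwarz,
\begin{equation}\label{eq:heatlow}
\sum_yp_t(x,y)^2\ge c(1+t)^{-d/2}.
\end{equation}

\smallskip\noindent
\textbf{Step 2: The upper bound.}
Run independent walkers from $x$ and $y$ for $2w$ rounds. Let $Z$ count the layers after which they occupy the same site. The one-walker kernels are doubly stochastic, so $\sum_y\E_{x,y}Z=4dw$.

Suppose that the walkers first meet during the first $w$ rounds. They coincide after that layer with conditional probability $1/2$. If they do, inspect them $0,1,\dots,w$ rounds later. By \eqref{eq:heatlow}, the expected number of coincidences at these times is at least $cG(w)$. Hence $\E_{x,y}Z\ge c\,m_w(x,y)G(w)$ for $y\ne x$. Summing over $y$ proves (ii).

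\smallskip\noindent
\textbf{Step 3: The lower bound.}
Let $Z'$ count the rounds $t\in[s_L,w]$ at whose end the independent walkers coincide. By (i) and $w\ge2s_L$, we have $\E Z'\ge w/(4N)$. Apply the Markov property at the first coincidence counted by $Z'$. By \eqref{eq:heatup} and \eqref{eq:G},
\[
\E[Z'\mid Z'\ge1]\le C\bigl(G(w)+w/N\bigr)\le C\tau_L/N.
\]
Therefore $\Prob(Z'\ge1)\ge cw/\tau_L$. Walkers started at distinct sites can coincide only after they have met, which proves (iii).
\end{proof}

\end{document}
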